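\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\replaceall}{\mathsf{replaceAll}}
\newcommand{\reverse}{\mathsf{reverse}}
\newcommand{\indexof}{\mathsf{indexOf}}
\newcommand{\length}{\mathsf{length}}
\newcommand{\substring}{\mathsf{substring}}
\newcommand{\cut}{\mathsf{cut}}
\newcommand{\ASSERT}[1]{\mathsf{assert}(#1)}
\newcommand{\mem}[1]{\langle #1\rangle}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\slint}{${\rm SL}_{\rm int}$}
\newcommand{\expspace}{\textsc{expspace}}

\title{Path Feasibility of String Programs with Integers:\\ A Short Proof by Mirroring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Symbolic execution of programs that handle text produces constraints over both strings and integers. Chen et al.\ proved that path feasibility is decidable in exponential space for straight-line programs with concatenation, replaceAll, reverse, functional transducers, length, indexOf, substring, regular constraints and linear arithmetic. In this paper, we give a short, self-contained proof of this theorem. We store all string variables in one word and carry out each assignment using finite transducers and the mirror map $w\mapsto ww^R$. The pre-image of an automaton with additive costs under either operation is again one such automaton, obtained by a product construction. Path feasibility thus becomes the question of whether a single automaton has an accepting run of cost zero. The proof does not need the transducers to be functional.
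\end{abstract}

\section{Introduction}\label{sec:intro}

Programs that handle text also compute with numbers: they measure a string, search it for a delimiter, and extract the part between two positions. To follow a path through such a program, a symbolic execution tool must decide whether some input passes all the tests on that path. This is the \emph{path feasibility problem}.

Without restrictions the problem is undecidable, and a recent preprint shows this even for word equations with length constraints~\cite{Gam26}. A standard remedy is the \emph{straight-line} restriction, under which each string variable is assigned at most once. Lin and Barcel\'o~\cite{LB16} proved that the straight-line logic with concatenation and transducers is \expspace-complete, also with length and indexOf constraints. Reverse was added in~\cite{CHL+19}, which also developed a decision procedure based on propagating regular constraints backwards. Chen, Hague, He, Hu, Lin, R\"ummer and Wu~\cite{CHH+20} extended backward propagation to integers. Their main result is that path feasibility is in \expspace\ for the language \slint, in which integers computed from strings can be fed back into string operations through $\substring$. Later work on string sequences~\cite{HCR+25} and the solver OSTRICH2~\cite{HHJ+25} builds on their method.

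The proof in~\cite{CHH+20} keeps the string variables apart. The pre-image of a constraint under concatenation is then a union of products of constraints, and each cost register has to be split between the operands. This leads to cost-enriched recognisable relations, a pre-image computation for each of five operations, and a special automaton for $\indexof$. The resulting families of automata are analysed by a separate \textsc{pspace} result, which rests on a theorem of~\cite{LB16} about counter machines. The space bound also requires functional transducers, so that pre-images distribute over intersections.

\smallskip
\noindent\emph{Contribution.} We prove the theorem of~\cite{CHH+20}, with the same complexity bound, without this machinery. We keep \emph{all} string variables in one word. A one-way transducer cannot copy or reverse a part of this word, but both become possible once the word has been mirrored a few times by $w\mapsto ww^R$. An automaton that reads $ww^R$ can be simulated on $w$ by running it from both ends. Costs are added in a commutative group, so this change of order does not affect them.

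Backward propagation therefore handles just one automaton with one fixed vector of costs. It needs two product constructions (Proposition~\ref{prop:pre}), and it never forms a union or an intersection of constraints, or a new register. The functions $\length$, $\indexof$ and $\substring$ all reduce to one three-state transducer, and the last step is a pigeonhole argument (Proposition~\ref{prop:short}). The only results we use without proof are the translation of regular expressions into automata, the subset construction, and Savitch's theorem~\cite{Sav70}.

The ingredients have a long history. Backward propagation with costs is the strategy of~\cite{CHL+19,CHH+20}, and our cost automata are essentially the cost-enriched automata of~\cite{CHH+20}, or Parikh automata~\cite{KR03}. Reading from both ends is the textbook proof that $\{w\mid ww^R\in L\}$ is regular when $L$ is. Mirroring is a case of homomorphic replication~\cite{Gre78}, which Ginsburg and Spanier~\cite{GS71} showed to preserve semilinearity. Building string transformations from one-way transducers, duplication and reversal is familiar in transducer theory (see, e.g.,~\cite{DGGK22}), and straight-line constraints were related to two-way transducers in~\cite{AADK20}. Bounds like Proposition~\ref{prop:short} are well known. What we add is the reduction of the whole of \slint\ to transducers and the mirror, and the short proof that results.

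Section~\ref{sec:prel} fixes notation and Section~\ref{sec:logic} defines the programs. Section~\ref{sec:dec} gives the decision procedure, and Section~\ref{sec:conc} concludes. The appendix proves the two standard facts we need, on $\replaceall$ and on short runs.

\section{Preliminaries}\label{sec:prel}

\noindent\emph{Strings.} Throughout, $\Sigma$ is a finite alphabet, $\#\notin\Sigma$ is a separator, and $\Gamma=\Sigma\cup\{\#\}$. The empty string is $\eps$, and $\Gamma_\eps=\Gamma\cup\{\eps\}$. A string $w$ has length $|w|$ and reverse $w^R$, and its positions are numbered from $0$.

\smallskip
\noindent\emph{Automata models.} An NFA is a nondeterministic finite automaton. A \emph{transducer} has a finite set of states, sets of initial and final states, and transitions $q\xrightarrow{a/b}q'$ that read $a\in\Gamma_\eps$ and write $b\in\Gamma_\eps$. A run is \emph{accepting} if it leads from an initial state to a final state. A transition that writes a longer string, as permitted in~\cite{CHH+20}, abbreviates a chain of such transitions. Transducers need not define functions.

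\section{String-Manipulating Programs with Integers}\label{sec:logic}

The language \slint\ of~\cite{CHH+20} has string variables $x,y,z,\ldots$ and integer variables $i,j,\ldots$. Its programs $S$, conditions $\varphi$ and integer terms $t$ are given by
\[
\begin{array}{lcl}
S&::=&x:=y\cdot z\mid x:=\replaceall_{e,u}(y)\mid x:=\reverse(y)\mid x:=\cT(y)\mid{}\\
 & &x:=\substring(y,t_1,t_2)\mid\ASSERT{\varphi}\mid S;S\\
\varphi&::=&x\in\cA\mid t_1\;o\;t_2\mid\varphi\vee\varphi\mid\varphi\wedge\varphi\\
t&::=&i\mid c\mid\length(x)\mid\indexof_v(x,i)\mid ct\mid t+t.
\end{array}
\]
Here $e$ is a regular expression that does not match $\eps$, $u\in\Sigma^*$, $v\in\Sigma^+$, $\cT$ is a transducer and $\cA$ an NFA over $\Sigma$, $c\in\Int$ is written in binary, and $o\in\{=,\neq,\le,\ge,<,>\}$. Programs are in single static assignment form: a string variable is assigned at most once, and is not used before its assignment. The \emph{inputs} are the integer variables and the string variables that are never assigned.

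\smallskip
\noindent\emph{Semantics.} Concatenation, $\reverse$, $\length$ and assertions have their usual meaning.
\begin{itemize}
\item $x:=\cT(y)$ gives $x$ the output of any accepting run of $\cT$ on $y$. In~\cite{CHH+20} there must be at most one such output; we do not assume this.
\item $\replaceall_{e,u}(y)$ scans $y$ from the left. If some prefix of the unread part matches $e$, the longest such prefix is consumed and $u$ is written. Otherwise one letter is copied.
\item $\substring(y,i,j)$ is $\eps$ if $i<0$, $i\ge|y|$ or $j\le0$. Otherwise it is the factor of $y$ that starts at position $i$ and has length $\min(j,|y|-i)$.\footnote{For $j<0$ the definition in~\cite{CHH+20} yields an empty range of positions, which we read as $\eps$. To make this case block instead, add the assertion $j\ge0$.}
\item $\indexof_v(y,i)$ is the least position $\ge\max(i,0)$ at which an occurrence of $v$ starts in $y$. It is $-1$ if there is no such position.
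\end{itemize}

\noindent\textbf{Path feasibility problem.} A program is \emph{feasible} if its variables can be given values that satisfy all its assignments and assertions. The problem is to decide whether a given program is feasible.

\begin{theorem}[\cite{CHH+20}, for functional transducers]\label{thm:main}
Path feasibility of \slint\ programs is decidable in exponential space.
\end{theorem}

\section{Decision Procedure for Path Feasibility}\label{sec:dec}

In this section we prove Theorem~\ref{thm:main}. We first add costs to automata and transducers (Section~\ref{sec:cost}), then give the two pre-image constructions (Section~\ref{sec:pre}), and finally present the procedure and its complexity (Section~\ref{sec:proc}).

\subsection{Cost Automata and Cost Transducers}\label{sec:cost}

\begin{definition}
A \emph{cost transducer} of dimension $d$ is a transducer whose transitions $q\xrightarrow{a/b,\,\vec c}q'$ also carry a \emph{cost} $\vec c\in\Int^d$. The cost of a run is the sum of the costs of its transitions. A \emph{cost automaton} is defined in the same way but writes nothing, so its transitions are $q\xrightarrow{a,\,\vec c}q'$ with $a\in\Gamma_\eps$. It \emph{accepts} $(w,\vec c)$ if it has an accepting run of cost $\vec c$ that reads $w$.
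\end{definition}

We assume that each state has an \emph{idle} loop, which reads and writes $\eps$ at cost $\vec0$. Two sequences over $\Gamma_\eps$ that spell the same word can be made identical by inserting $\eps$'s. Idle loops therefore let us \emph{align} two runs that handle the same word, so that they handle it in lockstep.

\subsection{Pre-images under Transducers and the Mirror}\label{sec:pre}

The \emph{mirror} is the map $\mu(w)=ww^R$.

\begin{proposition}\label{prop:pre}
Let $\cA$ be a cost automaton with state set $Q$, and let $\cT$ be a cost transducer of the same dimension with state set $P$.
\begin{enumerate}
\item There is a cost automaton $\cT^{-1}\cA$ with state set $P\times Q$ that accepts $(w,\vec c)$ iff, for some $w'$ and $\vec c_1$, an accepting run of $\cT$ reads $w$ and writes $w'$ at cost $\vec c_1$, and $\cA$ accepts $(w',\vec c-\vec c_1)$.
\item There is a cost automaton $\mu^{-1}\cA$ with state set $Q\times Q$ that accepts $(w,\vec c)$ iff $\cA$ accepts $(ww^R,\vec c)$.
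\end{enumerate}
\end{proposition}

\begin{proof}
(1) A pair is initial (final) if both of its entries are. The transitions are
\[
(q_1,q_2)\xrightarrow{a,\,\vec c_1+\vec c_2}(q_1',q_2')
\quad\text{for}\quad
q_1\xrightarrow{a/b,\,\vec c_1}q_1'\text{ in }\cT
\quad\text{and}\quad
q_2\xrightarrow{b,\,\vec c_2}q_2'\text{ in }\cA .
\]
An accepting run is an accepting run of $\cT$ paired with an accepting run of $\cA$ on its output. Conversely, any two such runs can be aligned and paired.

(2) A pair $(q_1,q_2)$ is initial if $q_1$ is initial and $q_2$ is final in $\cA$. It is final if $q_1=q_2$. The transitions are
\[
(q_1,q_2)\xrightarrow{a,\,\vec c_1+\vec c_2}(q_1',q_2')
\quad\text{for}\quad
q_1\xrightarrow{a,\,\vec c_1}q_1'
\quad\text{and}\quad
q_2'\xrightarrow{a,\,\vec c_2}q_2\quad\text{in }\cA .
\]
A run on $w$ from $(q_1,q_2)$ to $(q,q)$ consists of a run of $\cA$ on $w$ from $q_1$ to $q$ and a run on $w^R$ from $q$ to $q_2$. These join to a run on $ww^R$ with the same total cost. Conversely, split an accepting run on $ww^R$ after $w$, and align the first part with the second part listed backwards.

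In both constructions, pairs of idle loops provide the idle loops.\qed
\end{proof}

\subsection{The Decision Procedure}\label{sec:proc}

Let $S$ be an \slint\ program of size $n$. The procedure is nondeterministic and has five steps.

\smallskip
\noindent{\bf Step I: Removing $\length$, $\indexof$ and $\substring$.}

We introduce one auxiliary assignment, $x:=\cut_{p,l,r}(y)$. It chooses any factorisation $y=\alpha x\beta$ and sets the integer variables $p,l,r$ to $|\alpha|,|x|,|\beta|$. Each use of a rule below has its own fresh variables $p,l,r$. In the first two rules $x$ is also fresh, and the new statements go just before the statement that contains the term.

\begin{itemize}
\item For a term $\length(y)$, add $x:=\cut_{p,l,r}(y)$ and replace the term by $p+l+r$.

\item For a term $\indexof_v(y,i)$, add $x:=\cut_{p,l,r}(y)$ and replace the term by a fresh variable $j$. With $i'$ fresh, assert $(i\ge0\wedge i'=i)\vee(i<0\wedge i'=0)$ and
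\[
\begin{array}{l}
(p=i'\;\wedge\;x\in\Sigma^*v\setminus\Sigma^*v\Sigma^+\;\wedge\;j=p+l-|v|)\;\vee{}\\
(p\le i'\;\wedge\;r=0\;\wedge\;x\in\Sigma^*\setminus\Sigma^*v\Sigma^*\;\wedge\;j=-1).
\end{array}
\]
The first disjunct says that $x$ extends from position $i'=\max(i,0)$ to the end of the first occurrence of $v$ that starts there or later. The second can be satisfied iff there is no such occurrence (take $p=\min(i',|y|)$). The subset construction gives NFAs with $2^{O(|v|)}$ states for both languages.

\item Replace $x:=\substring(y,t_1,t_2)$ by $x:=\cut_{p,l,r}(y)$, and assert
\[
\begin{array}{l}
\bigl(l=0\;\wedge\;(t_1<0\vee t_1\ge p+l+r\vee t_2\le0)\bigr)\;\vee{}\\
\bigl(p=t_1\;\wedge\;0<l\;\wedge\;l\le t_2\;\wedge\;(l=t_2\vee r=0)\bigr).
\end{array}
\]
These are the two cases in the definition of $\substring$. The second says that $x$ is nonempty, starts at $t_1$, and has length $\min(t_2,|y|-t_1)$.
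\end{itemize}

In each rule the new statements can always be satisfied, and they force the value of the original function. Hence feasibility is preserved.

\smallskip
\noindent{\bf Step II: Turning assertions into transducers and costs.}

Write each comparison as a positive Boolean combination of atoms $t\ge0$. Guess a set of atoms whose truth makes all assertions true, and assert just these atoms. The program was feasible iff it is feasible after some such guess.

Replace each chosen atom $y\in\cA$ by $x:=\cT(y)$, where $x$ is fresh and $\cT$ copies its input while running $\cA$. Replace each $\replaceall_{e,u}$ by an equivalent transducer of exponential size (Appendix~\ref{app:replace}). The remaining atoms, say $d$ of them, form a linear system
\begin{equation}\label{eq:system}
\vec b+\sum_i i\,\vec M_i\;\ge\;\vec0,
\end{equation}
where $i$ ranges over the integer variables and $\vec b,\vec M_i\in\Int^d$.

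We now regard $\cut_{p,l,r}$ as a cost transducer with three states, visited in order by moves that read and write $\eps$ at cost $\vec 0$. The first state is initial and erases letters at cost $\vec M_p$ each. The second copies letters at cost $\vec M_l$ each. The third is final and erases letters at cost $\vec M_r$ each. All other assignments cost $\vec0$. An execution of the assignments then costs $\sum_i i\,\vec M_i$, summed over the variables $i$ set by cuts. Call the other integer variables \emph{free}, and put
\[
C=\Bigl\{\,\vec b+\sum_{i\text{ free}}n_i\vec M_i-\vec s\;\Bigm|\;n_i\in\Int,\ \vec s\in\Nat^d\Bigr\}.
\]
The free variables can be chosen to satisfy~\eqref{eq:system} iff the cost of the execution lies in $-C$. Therefore
\begin{equation}\label{eq:goal}
\text{the program is feasible iff some execution of its assignments has cost in $-C$.}
\end{equation}
A two-state cost automaton $\cA_C$ accepts $\Gamma^*\times C$. It moves from its initial to its final state on $\eps$ at cost $\vec b$. The final state loops on every letter at cost $\vec0$, and has $\eps$-loops whose costs are $\pm\vec M_i$ for free $i$ and the negated unit vectors.

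\smallskip
\noindent{\bf Step III: Storing all strings in one word.}

List the string variables as $x_1,\ldots,x_m$, with the inputs $x_1,\ldots,x_k$ first and the others in order of assignment. We store the values $u_1,\ldots,u_j$ of $x_1,\ldots,x_j$ in the word
\[
\mem{u_1,\ldots,u_j}=\#u_1\#u_2\#\cdots\#u_j\#.
\]
Let $\cT_k$ be a transducer that reads $\eps$ and writes any $\mem{u_1,\ldots,u_k}$ at cost $\vec0$.

Let $j>k$ and $w=\mem{u_1,\ldots,u_{j-1}}$. Since $ww^R$ is a palindrome,
\[
\mu^3(w)=w\,w^R\,w\,w^R\,w\,w^R\,w\,w^R .
\]
This word has $8j$ separators. By counting them in its state, a transducer always knows which block of which copy it is reading. Let $\cT_j$ copy the first $w$, then produce the value of $x_j$ as follows while erasing everything else, and finally write $\#$.
\begin{itemize}
\item For $x_j:=x_g\cdot x_h$, copy $u_g$ from the second $w$ and $u_h$ from the third $w$.
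\item For $x_j:=\reverse(x_g)$, copy $u_g^R$ from the first $w^R$.
\item For $x_j:=\cT(x_g)$, including cuts, simulate an accepting run of $\cT$ on the block $u_g$ of the second $w$, with its output and costs.
\end{itemize}
All other transitions cost $\vec0$. Thus the accepting runs of $\cT_j$ on $\mu^3(w)$ write exactly the words $\mem{u_1,\ldots,u_j}$ allowed by the assignment to $x_j$, at the corresponding costs. The transducer has $O(j)$ states besides those of $\cT$.

\begin{example}
For $x_2:=x_1\cdot x_1$ and $w=\#ab\#$, the transducer $\cT_2$ keeps the underlined parts of
\[
\mu^3(w)=\underline{\#ab\#}\;\#ba\#\;\#\underline{ab}\#\;\#ba\#\;\#\underline{ab}\#\;\#ba\#\;\#ab\#\;\#ba\#
\]
and appends $\#$. The result is $\#ab\#abab\#=\mem{ab,abab}$.
\end{example}

\noindent{\bf Step IV: Computing pre-images backwards.}

Using Proposition~\ref{prop:pre}, define
\[
\cA_m=\cA_C,\qquad
\cA_{j-1}=\mu^{-1}\mu^{-1}\mu^{-1}\cT_j^{-1}\cA_j\quad(k<j\le m),\qquad
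\cB=\cT_k^{-1}\cA_k .
\]
By downward induction on $j$, the automaton $\cA_j$ accepts $(\mem{u_1,\ldots,u_j},\vec c)$ iff, starting from these values, the assignments to $x_{j+1},\ldots,x_m$ have an execution with cost in $\vec c-C$. For $j=m$ this says $\vec c\in C$, and the induction step is Proposition~\ref{prop:pre} together with Step~III. By~\eqref{eq:goal}, \emph{the program is feasible iff $\cB$ has an accepting run of cost $\vec0$.}

\smallskip
\noindent{\bf Step V: Searching for a run of cost zero.}

The search is bounded by the following proposition, proved in Appendix~\ref{app:short}.

\begin{proposition}\label{prop:short}
Consider a cost automaton of dimension $d$ with at most $N$ states, whose transition costs have entries in $[-W,W]$, where $W\ge1$ is an integer. If it has an accepting run of cost $\vec0$, then it has one with at most $(2N^2W)^{2^d}$ transitions.
\end{proposition}

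We guess such a run of $\cB$ one transition at a time. We store only the current state, the cost so far and the number of steps, and we never write $\cB$ down.

\smallskip
\noindent\emph{Complexity analysis.} The numbers $m$ and $d$ are polynomial in $n$. Call $\cA_C$ and the $\cT_j$ the \emph{components}. They can be built in exponential space, and some $K=2^{\poly(n)}$ bounds their numbers of states and the absolute values of their cost entries.

If a state of $\cA_j$ is a tuple of $L_j$ component states, then $L_m=1$ and $L_{j-1}=8(L_j+1)\le16L_j$. So a state of $\cB$ is a tuple of $L\le16^m+1$ component states, and a transition of $\cB$ is a tuple of $L$ component transitions whose costs are added. To guess a transition, we guess this tuple and check that its letters agree as Proposition~\ref{prop:pre} prescribes. To test whether a state is initial or final, we check that certain entries are initial, final, or equal to each other. All this takes exponential space.

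Proposition~\ref{prop:short} applies to $\cB$ with $N=K^L$ and $W=LK$. The number of steps and each entry of the accumulated cost thus have $O(2^dL\log(2K))=2^{\poly(n)}$ bits. The procedure runs in nondeterministic exponential space, and Savitch's theorem~\cite{Sav70} completes the proof of Theorem~\ref{thm:main}.\qed

\begin{remark}
Each assignment is simulated once, and all later uses of its result read the same stored block. This is why the transducers need not be functional. The bound cannot be improved, since concatenation, transducers and regular constraints already make the problem \expspace-hard~\cite{LB16}.
\end{remark}

\section{Conclusion}\label{sec:conc}

We have shown that an \slint\ program can be run on a single word by cost transducers and the mirror map. Two product constructions and a pigeonhole argument then give the \expspace\ bound of~\cite{CHH+20}, also for non-functional transducers. Our aim has been a short proof, and we have not implemented the procedure. Keeping the variables apart, as in~\cite{CHH+20}, avoids squaring the automaton at every statement and is likely to remain the better choice for a solver.

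\appendix

\section{Construction of a Transducer for $\replaceall_{e,u}$}\label{app:replace}

The existence of this transducer is known~\cite{CCH+18}; we give a direct construction. Take an NFA for $e$ with $O(|e|)$ states, no $\eps$-transitions, initial states $I$ and final states $F$. Since $e$ does not match $\eps$, we have $I\cap F=\emptyset$. For a set $X$ of states, let $X\cdot w$ be the set of states reached from $X$ by reading $w$. Say that $w$ \emph{avoids} $X$ if no nonempty prefix of $w$ leads from $X$ to $F$.

The scan that defines $\replaceall_{e,u}$ factorises the input into copied letters and matches of $e$. This is the only such factorisation in which
\begin{enumerate}
\item[(a)] the suffix that begins with a copied letter avoids $I$, and
\item[(b)] the suffix that follows a match $z$ avoids $I\cdot z$.
\end{enumerate}
Indeed, (a) says that no match starts at that letter, and (b) says that $z$ cannot be extended to a longer match.

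The transducer guesses the factorisation and keeps a set $X$ that the unread input must avoid. Between factors its state is $X$. Inside a match its state is $(X,Y)$, where $Y$ tracks the NFA on that match. The initial state is $\emptyset$, all states of the form $X$ are final, and the transitions are, for $a\in\Sigma$,
\[
\begin{array}{ll@{\qquad}l}
\text{copy a letter:}&X\xrightarrow{a/a}(X\cup I)\cdot a&\text{if }((X\cup I)\cdot a)\cap F=\emptyset,\\
\text{open a match:}&X\xrightarrow{\eps/u}(X,I),&\\
\text{extend it:}&(X,Y)\xrightarrow{a/\eps}(X\cdot a,Y\cdot a)&\text{if }(X\cdot a)\cap F=\emptyset,\\
\text{close it:}&(X,Y)\xrightarrow{\eps/\eps}X\cup Y&\text{if }Y\cap F\neq\emptyset.
\end{array}
\]
A word $aw$ avoids $X$ iff $(X\cdot a)\cap F=\emptyset$ and $w$ avoids $X\cdot a$. A word avoids a union iff it avoids both parts, and $\eps$ avoids every set. Hence the tests on $X$ check exactly (a) and (b), and the transducer computes $\replaceall_{e,u}$. It has $2^{O(|e|)}(|u|+1)$ states.

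\section{Proof of Proposition~\ref{prop:short}}\label{app:short}

We use the usual decomposition of a run into a short run and short cycles (see, e.g.,~\cite{KT10}), together with the following lemma. The Steinitz lemma gives a much better bound (see~\cite{EW18}), but its elementary one-dimensional case is enough here.

\begin{lemma}\label{lem:zero}
Let $V\ge1$ be an integer. A finite family of vectors in $\Int^d$ with entries in $[-V,V]$ and sum $\vec0$ can be partitioned into groups, each with sum $\vec0$ and at most $(2V)^{2^d-1}$ members.
\end{lemma}

\begin{proof}
We use induction on $d$. For $d=0$, take singletons. For $d\ge1$, look first at the last coordinates only. List the vectors one by one, taking a negative one when the sum so far is positive, and a non-negative one otherwise. This is always possible because the total is $0$. All partial sums lie in $(-V,V]$, which contains $2V$ integers.

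If there are more than $2V$ vectors, then two of the first $2V+1$ partial sums coincide. The vectors between them form a nonempty group of at most $2V$ members whose last coordinates sum to $0$. Remove this group and repeat. Once at most $2V$ vectors remain, they form the last group.

Replace each group by its sum and drop the last coordinate. The new vectors have entries in $[-2V^2,2V^2]$ and sum $\vec0$. Applying the induction hypothesis to them gives groups of at most $2V\cdot(4V^2)^{2^{d-1}-1}=(2V)^{2^d-1}$ original vectors.\qed
\end{proof}

Now let $\rho$ be an accepting run of cost $\vec0$. Split $\rho$ at its first visit to each state, obtaining at most $N$ segments. As long as some segment has $N$ or more transitions, two of its first $N+1$ states coincide, and we delete the cycle between them. This cycle has at most $N$ transitions, and deleting it keeps the endpoints of the segment.

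What remains is an accepting run $\rho_0$ with at most $N^2$ transitions. It still visits every state of $\rho$, since each of these states begins a segment. Hence any selection of the deleted cycles can be inserted into $\rho_0$ to give an accepting run, possibly on a different word.

The costs of $\rho_0$ and of the deleted cycles sum to $\vec0$ and have entries in $[-N^2W,N^2W]$. Apply Lemma~\ref{lem:zero} to them, and insert into $\rho_0$ only the cycles in the same group as $\rho_0$. The resulting accepting run has cost $\vec0$ and at most $N^2(2N^2W)^{2^d-1}\le(2N^2W)^{2^d}$ transitions.\qed

\end{document}
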